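# Graphs with a prescribed number of cliques: the order of the independence number and its phase transition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\alpha_s(n,t)$ be the least independence number of an $n$-vertex graph with at most $t$ copies of $K_s$. For every fixed $s\ge3$ we determine $\alpha_s(n,t)$ up to a constant factor for all $t\ge n^{s/2-1/(2s)}$. In particular, the transition suggested by Bohman and Mubayi occurs at $t=\Theta(n^{s/2}(\log n)^{s/2-1})$. This solves the main open problem of Post. The construction samples points of a Hermitian variety. Its analysis rests on a container theorem for sets of points and hyperplanes with few incidences.

## 1. Introduction

Fix $s\ge3$ and put $m=\binom s2$. Logarithms are natural. Erdős [5] asked for $f(n,s,\ell)$, the least number of copies of $K_s$ in an $n$-vertex graph with independence number less than $\ell$. Determining $\alpha_s(n,t)$ is the inverse problem. Put
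$$R(\ell)=\frac{\ell^{s-1}}{(\log\ell)^{s-2}},\qquad \delta(\ell)=\frac{(\log \ell)^{m-1}}{\ell^{m}},\qquad t^*=n^{s/2}(\log n)^{s/2-1},$$
and
$$\Phi(n,t)=\begin{cases} n^{1/(s-1)}(\log n)^{(s-2)/(s-1)} & \text{if } 0\le t\le t^*,\\[3pt] (n^s/t)^{1/m}\big(\log (n^s/t)\big)^{1-1/m} & \text{if } t^*<t\le\binom ns.\end{cases}$$

### Previous results

Bohman and Mubayi [2] proved that $\alpha_s(n,t)=\Omega\big(\min\{n^{1/(s-1)},(n^s/t)^{1/m}\}\big)$. For $s=3$ they proved that $\alpha_3=\Theta(\Phi)$.

Post [14] proved that $f(n,s,\ell)=\Omega(n^s\delta(\ell))$ for $n\ge c_1R(\ell)$, with $c_1$ exponential in $s$. This gives $\alpha_s=\Omega(\Phi)$. He showed that his bound on $f$ is tight for $s=4$. For $s\ge5$ he proved tightness assuming that the Ramsey number satisfies $r(s,\ell)=\Theta(R(\ell))$, and he left the unconditional statement as his main open problem.

Following Bradač [3], OpenAI [12, 13] proved that $r(s,\ell)=R(\ell)/(\log\ell)^{o(1)}$ for $s\ge5$, and the case $s=4$ was deduced in [4, 9]. Inserted into Post's argument, these results determine $f$ for $n\ge c_1R(\ell)$, and $\alpha_s$, up to a factor $\log^{o(1)}$. They do not give the order of magnitude.

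### New results

**Theorem 1.** Fix $s\ge3$ and let $n$ be large. Uniformly for $n^{s/2-1/(2s)}\le t\le\binom ns$,
$$\alpha_s(n,t)=\Theta(\Phi(n,t)).$$
The lower bound holds for all $t\ge 0$. Moreover, if $t=o(t^*)$, then
$$\alpha_s(n,t)\ge\Big(\frac1{s-1}-o(1)\Big)\,n^{1/(s-1)}(\log n)^{(s-2)/(s-1)}.$$

We deduce this from the following statement about $f$.

**Theorem 2.** Fix $s\ge3$ and $\varepsilon>0$. There are $c,C>0$ such that, for all large $\ell$:

* **(a)** $f(n,s,\ell)\ge c\,n^s\delta(\ell)$ for all $n\ge(s-1+\varepsilon)R(\ell)$;
* **(b)** $f(n,s,\ell)\le C\,n^s\delta(\ell)$ for all $n$;
* **(c)** $f(n,s,\ell)\le C\,n^s(\log\ell/\ell)^{m+1/2}$ for all $n\le cR(\ell)$.

Part (b) solves Post's problem for every $s\ge5$. Part (c) is new for every $s\ge4$. Together with (a), it shows that the least $K_s$-density jumps by a factor of at least $\ell^{1/2-o(1)}$ as $n$ grows from $cR(\ell)$ to $sR(\ell)$. Part (a) replaces Post's exponential constant $c_1$ by $s-1+\varepsilon$.

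We do not prove the upper bound in Theorem 1 for all $t$. At $t=0$ it is the open assertion $r(s,\ell)=\Theta(R(\ell))$.

### Method and credit

We count the independent sets of an algebraic graph and then sample its vertices, as in Alon–Rödl [1] and Mubayi–Verstraëte [11]. In a graph of density $1/q$, the standard count works for independent sets of size at least about $q\log^2q$. We need it at size $Cq\log q$.

The idea of closing this gap through short descriptions of sparse point–hyperplane pairs is from [12, 13]. Our Lemmas 3, 6 and 7 adapt the validation and repeated-projection steps of [13]. The description lemma there is for prime $q$ and loses a small power of $\log q$. Our main new ingredient is Lemma 5, which has no such loss and holds for every prime power. Hermitian varieties in even dimension produce pairs whose sizes are half-integer powers of $q$, and this lets us reduce everything to the plane.

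Apart from standard tools, the only results we use without proof are the basic facts about Hermitian varieties in Section 4 and the inequality quoted in Section 6.

## 2. Points and hyperplanes

Let $d\ge2$ be fixed, let $P$ be the point set of $\mathrm{PG}(d,q)$, and put $\pi_j=1+q+\dots+q^j$. Implicit constants may depend on $d$. The incidence density $\rho=\pi_{d-1}/\pi_d$ satisfies $3/(4q)\le\rho\le1/q$.

For $w:P\to\mathbb R$ write $w(S)=\sum_{x\in S}w(x)$. Each point is on $\pi_{d-1}$ hyperplanes and each pair of points is on $\pi_{d-2}$. So the incidence matrix has Gram matrix $q^{d-1}\mathrm{Id}+\pi_{d-2}\mathbf 1\mathbf 1^{\mathsf T}$. Applying this to $w$ minus its mean gives
$$\sum_H\big(w(H)-\rho\, w(P)\big)^2\le q^{d-1}\sum_xw(x)^2,\tag{1}$$
where $H$ ranges over the hyperplanes. Hence every nonzero $w:P\to[0,1]$ satisfies
$$\#\Big\{H: w(H)\le \frac{w(P)}{2q}\Big\}\le\frac{16\,q^{d+1}}{w(P)}.\tag{2}$$
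The dual statements, with points and hyperplanes exchanged, also hold.

Let $e(A,B)$ be the number of incidences between a point set $A$ and a hyperplane set $B$. The pair $(A,B)$ is **$\varepsilon$-sparse** if $e(A,B)\le\varepsilon|A||B|/q$. In that case at least half of the points of $A$ lie on at most $2\varepsilon|B|/q$ members of $B$. We call the passage to these points **pruning** $A$. A hyperplane $H$ is **light** for $A$ if $|H\cap A|\le|A|/(16q)$.

We bound the size of a family of sets by counting the data that determine its members. The **cost** of such data is the logarithm of the number of possibilities, so the costs of successive choices add. A family always consists only of the sets that actually arise in the argument.

**Lemma 3.** Let $U\subseteq P$ be nonempty and let $J\ge2$. There is a family of $\exp(O(q\log q\log J))$ sets of hyperplanes, each of size at most $16J^2q^{d+1}/|U|$, with the following property. For every $A\subseteq U$ with $|A|\ge|U|/J$, some member contains every hyperplane that is light for $A$.

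*Proof.* We use multiplicative weights. Start with $w=1_U$. While some hyperplane $H$ that is light for $A$ has $w(H)>w(P)/(2q)$, halve $w$ on $H$.

After $j$ steps, $w(P)\le|U|e^{-j/(4q)}$. The points of $A$ have been halved at most $j/(16q)$ times on average, so by convexity
$$w(P)\ge w(A)\ge|A|\,2^{-j/(16q)}\ge|A|e^{-j/(8q)}.$$
Thus the process stops with $j\le8q\log J$ and $w(P)\ge|U|/J^2$.

The final set $\{H:w(H)\le w(P)/(2q)\}$ contains all light hyperplanes, and it has the required size by (2). It is determined by $U$ and the sequence of at most $8q\log J$ chosen hyperplanes. ∎

## 3. Containers for sparse pairs

For $\sigma,\tau\in\{\frac32,\frac52,\frac72,\dots\}$, let $\mathcal C(\sigma,\tau)$ be the following statement.

> There are $\varepsilon>0$ and $C\ge1$ such that, for every prime power $q$ and every real $K\ge2$, there is a family $\mathcal U$ of point sets in $\mathrm{PG}(\sigma+\tau-1,q)$ satisfying:
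>
> 1. $|\mathcal U|\le\exp(Cq\log q\log K)$;
> 2. $|U|\le K^Cq^\sigma$ for all $U\in\mathcal U$;
> 3. for every $\varepsilon$-sparse pair $(A,B)$ with $|A|\ge q^\sigma/K$ and $|B|\ge q^\tau/K$, some $U\in\mathcal U$ has $|U\cap A|\ge K^{-C}q^\sigma$.

**Theorem 4.** $\mathcal C(\sigma,\tau)$ holds for all such $\sigma,\tau$.

In proving $\mathcal C(\sigma,\tau)$ we may assume that $K$ exceeds any given constant, by replacing $K$ with a fixed power of itself. We may also assume that $K\le q^c$ for any fixed $c>0$, since otherwise $\mathcal U=\{P\}$ works. In particular, $q$ may be assumed large.

### 3.1 The plane

We use the Chernoff bounds for a binomial variable $Z$ with mean $\mu$:
$$\Pr(Z\ge\mu+u)\le e^{-u^2/(2\mu+u)},\qquad \Pr(Z\le\mu-u)\le e^{-u^2/(2\mu)}.$$

**Lemma 5.** $\mathcal C(\frac32,\frac32)$ holds.

*Proof.* Take $\varepsilon=1/16$, and assume that $K$ is large and $K\le q^{1/100}$. Put $a=\lceil q^{3/2}/K\rceil\le q^{3/2}$. By averaging over subsets we may assume that $|A|=|B|=a$, with $(A,B)$ still $\varepsilon$-sparse.

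An **$\eta$-cover** of $A$ is a set of at most $\eta q^2$ points that contains at least half of $A$. Define $\eta$-covers of $B$ dually. We construct smaller and smaller covers, alternately of $B$ and of $A$, at geometrically decreasing cost.

**Step 1: a $K^{-20}$-cover of $B$, at cost $O(q\log q\log K)$.**

Sample $h=\lceil400q\log K\rceil$ independent uniform points of $A$. Let $V$ be the set of lines containing at most $h/(4q)$ sample points, counted with multiplicity.

By Markov's inequality, $\mathbb E|B\setminus V|\le4q\,e(A,B)/a\le a/4$. So $V$ contains at least half of $B$ with probability at least $1/2$.

By (2), at most $16Kq^{3/2}$ lines meet $A$ in at most $a/(2q)$ points. Every other line lies in $V$ with probability at most $e^{-h/(16q)}\le K^{-25}$. Hence
$$\mathbb E|V|\le16Kq^{3/2}+2K^{-25}q^2\le K^{-20}q^2/4.$$
Some sample therefore makes $V$ a $K^{-20}$-cover of $B$, and the sample determines $V$.

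**Step 2: halving a cover.** Suppose that
$$K^{20}q^{-1/2}\le\eta\le K^{-20}.\tag{3}$$
*We claim that, given an $\eta$-cover $V$ of $B$, an $(\eta/2)$-cover of $A$ can be specified at cost $O(\eta^{1/2}q\log q)$.*

Fix $S\subseteq A$ with $|S|\ge a/2$. We first capture a part of $S$. For lines $L$ and points $x$, define
$$g(L)=|S\cap L|-\rho|S|,\qquad F=\sum_{L\in V}g(L),\qquad E=\sum_{L\in V}g(L)^2,$$
$$\varphi(x)=\sum_{L\in V,\ L\ni x}g(L)-\rho F.$$
Changing the order of summation, and using (1) and its dual, we get
$$\sum_{x\in S}\varphi(x)=E,\qquad \sum_{x\in P}\varphi(x)^2\le qE,\qquad E\le q|S|.\tag{4}$$

The set $B'=B\cap V$ has size at least $a/2$, so $e(S,B')\le \varepsilon a^2/q\le|S||B'|/(4q)$. Thus the average of $g$ on $B'$ is at most $-|S|/(2q)$. By Cauchy–Schwarz,
$$E\ge\frac{a|S|^2}{8q^2}.\tag{5}$$

Put $\Delta=a^2/(96q^2)$ and $S_+=\{x\in S:\varphi(x)\ge3\Delta\}$. By (5) we have $3\Delta\le E/(2|S|)$. So (4) gives $E/2\le\sum_{x\in S_+}\varphi(x)\le\sqrt{|S_+|\,qE}$. Together with (4) and (5), this yields
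$$|S_+|\ge\frac E{4q}\ge\frac a{128K^2},\qquad \#\{x\in P:\varphi(x)>\Delta\}\le\frac{qE}{\Delta^2}=O(K^3q^{3/2}).\tag{6}$$

Thus large values of $\varphi$ single out a substantial part of $S$. We now show that a small sample detects these values.

Let $v(x)$ be the number of lines of $V$ through $x$. Call $x$ **regular** if $v(x)\le2\eta q$. Since $\rho|V|\le\eta q$, the dual of (1) shows that at most $q/\eta\le a/K^{19}$ points are not regular. Hence $S_+$ contains at least $a/(256K^2)$ regular points.

Let $D(x)$ be the number of $y\in S\setminus\{x\}$ for which the line $xy$ belongs to $V$. Put $b(x)=\rho F+\rho|S|v(x)$. Then
$$D(x)=b(x)+\varphi(x)-1_S(x)v(x).$$
By (3) we have $\eta|S|\ge q$, so
$$\rho F\le q^{-1}\sqrt{|V|E}\le\sqrt{\eta q|S|}\le\eta|S|.$$
Also $q/(96K^2)\le\Delta\le q/96$, so $2\eta q\le\Delta/2$ and $2\Delta\le\eta|S|$. Consequently every regular $x$ satisfies
$$\varphi(x)-\Delta/2\le D(x)-b(x)\le\varphi(x),\qquad b(x)+2\Delta\le4\eta|S|.\tag{7}$$

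Now sample $h=\lceil\eta^{2/3}q\rceil$ independent uniform points $y_1,\dots,y_h$ of $S$. Let $Z(x)$ count the indices $i$ with $y_i\ne x$ and $xy_i\in V$. This variable is binomial with mean $\mu(x)=hD(x)/|S|$. Define
$$U_S=\big\{x\text{ regular}: Z(x)\ge h\,(b(x)+2\Delta)/|S|\big\}.$$
Put $\lambda=h\Delta/|S|\le\eta h$. For a regular point $x$, (7) gives the following.

* If $\varphi(x)\le\Delta$, then $\mu(x)\le4\eta h$, and $x\in U_S$ requires $Z(x)\ge\mu(x)+\lambda$.
* If $\varphi(x)\ge3\Delta$ and $\mu(x)\le8\eta h$, then $x\notin U_S$ requires $Z(x)\le\mu(x)-\lambda/2$.
* If $\varphi(x)\ge3\Delta$ and $\mu(x)>8\eta h$, then $x\notin U_S$ requires $Z(x)\le\mu(x)/2$.

By the Chernoff bounds, each of these errors has probability at most $\exp(-\lambda^2/(64\eta h))$. Since $\Delta/|S|\ge1/(96K\sqrt q)$ and $K^2\le\eta^{-1/10}$,
$$\frac{\lambda^2}{\eta h}\ge\frac{\eta^{-1/3}}{(96K)^2}\ge\frac{\eta^{-1/5}}{96^2}.$$
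As $\eta\le K^{-20}$ is small, each error probability is at most $\eta^2$. By (6) and Markov's inequality, some sample gives
$$|U_S\cap S|\ge\frac a{512K^2},\qquad |U_S|=O(K^3q^{3/2}+\eta^2q^2).$$

Given $V$, the set $U_S$ is determined by the sample and the two integers $|S|$ and $e(S,V)$, because $F=e(S,V)-\rho|S||V|$. So it costs $O(\eta^{2/3}q\log q)$.

Start with $S=A$, and replace $S$ by $S\setminus U_S$ for as long as $|S|\ge a/2$. This takes $O(K^2)$ rounds. The union of the sets $U_S$ contains at least half of $A$. By (3), its size is $O(K^5q^{3/2}+K^2\eta^2q^2)\le\eta q^2/2$, and its cost is $O(K^2\eta^{2/3}q\log q)=O(\eta^{1/2}q\log q)$. This proves the claim.

**Step 3: iteration.** By duality, Step 2 also holds with $A$ and $B$ exchanged. Put $\eta_j=2^{-j}K^{-20}$. Starting from Step 1, we obtain $\eta_j$-covers of $B$ for even $j$ and of $A$ for odd $j$.

Stop at the first odd $j$ with $\eta_j\le4K^{20}q^{-1/2}$. Condition (3) holds at every earlier index. The last cover has at most $4K^{20}q^{3/2}$ points and contains at least $q^{3/2}/(2K)$ points of $A$. Since $\sum_j\eta_j^{1/2}=O(1)$, the total cost is $O(q\log q\log K)$. ∎

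### 3.2 Higher dimensions

**Lemma 6.** $\mathcal C(\sigma,\tau)$ implies $\mathcal C(\tau,\sigma)$.

*Proof.* Let $\varepsilon$ be the constant in $\mathcal C(\sigma,\tau)$, and put $\varepsilon'=\min\{\varepsilon/2,1/64\}$. Let $(A,B)$ be $\varepsilon'$-sparse, with $|A|\ge q^\sigma/K$ and $|B|\ge q^\tau/K$. By projective duality, it suffices to specify, at cost $O(q\log q\log K)$, a set of at most $K^{O(1)}q^\tau$ hyperplanes containing half of $B$.

Prune $A$, and apply $\mathcal C(\sigma,\tau)$ with $K^2$ in place of $K$. We get a set $U$ with $|U|\le K^{O(1)}q^\sigma$ such that $A_1=A\cap U$ has size at least $K^{-O(1)}q^\sigma$.

Because of the pruning, $e(A_1,B)\le|A_1||B|/(32q)$. So at least half of the members of $B$ are light for $A_1$. Lemma 3, with $J=K^{O(1)}$ and $d+1=\sigma+\tau$, gives the required set. ∎

**Lemma 7.** $\mathcal C(\sigma,\tau)$ implies $\mathcal C(\sigma,\tau+1)$.

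*Proof.* Let $\varepsilon,C$ be the constants in $\mathcal C(\sigma,\tau)$, and put $\varepsilon'=\varepsilon/40$. We work in dimension $d=\sigma+\tau$. Note that $q^{\sigma+1-d}\le q^{-1/2}$. Assume that $q$ is large and $K\le q^c$ for a small constant $c$.

Let $(A,B)$ be $\varepsilon'$-sparse, with $|A|\ge q^\sigma/K$ and $|B|\ge q^{\tau+1}/K$. After pruning, $|A|\ge q^\sigma/K^2$, and every point of $A$ lies on at most $2\varepsilon'|B|/q$ members of $B$.

*Claim.* Let $J\ge K^2$, and let $Y\subseteq P$ satisfy $|Y\cap A|\ge q^\sigma/J$. Given $Y$, we can specify at cost $O(q\log q\log J)$ a set $Y'$ with
$$|Y'\cap A|\ge q^\sigma/J^{2C},\qquad |Y'|\le J^{2C}\big(q^\sigma+10q^{-1/2}|Y|\big).$$

To prove this, take $S\subseteq Y\cap A$ of size $\lceil q^\sigma/J\rceil\le q^\sigma$, and let $z$ be a uniform random point of $P$. Put $T=1+10q^{1-d}|Y|$. Call $x\in S$ **good** if $x\ne z$ and

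1. the line $zx$ contains no other point of $S$;
2. the line $zx$ contains at most $T$ points of $Y$;
3. at most $20\varepsilon'|B|/q^2$ members of $B$ contain both $x$ and $z$.

For $y\ne x$, the probability that $z\ne x$ and $y\in zx$ is $q/\pi_d\le q^{1-d}$. By Markov's inequality, the three conditions fail with probabilities at most $q^{-1/2}$, $1/10$ and $1/10$. So each $x$ is good with probability at least $3/4$. Hence, with probability at least $1/2$, at least half of $S$ is good.

Let $B_z$ be the set of members of $B$ through $z$. By the dual of (2), at most $16Kq^{d-\tau}<\pi_d/2$ points $z$ have $|B_z|\le|B|/(2q)$. We can therefore fix $z$ such that at least half of $S$ is good and $|B_z|>|B|/(2q)$.

The lines through $z$ are the points of a quotient space $\mathrm{PG}(d-1,q)$, whose hyperplanes are the hyperplanes through $z$. The good points map injectively onto a set $S'$ in the quotient. We have $|S'|\ge q^\sigma/J^2$ and $|B_z|\ge q^\tau/J^2$. By condition 3, the pair $(S',B_z)$ is $\varepsilon$-sparse.

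Thus $\mathcal C(\sigma,\tau)$ gives, at cost $O(q\log q\log J)$, a set $U$ of at most $J^{2C}q^\sigma$ lines through $z$ with $|U\cap S'|\ge q^\sigma/J^{2C}$. Let $Y'$ consist of those $y\in Y\setminus\{z\}$ for which the line $zy$ belongs to $U$ and contains at most $T$ points of $Y$. Then $|Y'|\le T|U|$, and $Y'$ contains every good point whose image is in $U$. Specifying $z$ costs $O(\log q)$. This proves the claim.

Apply the claim $4d$ times, starting from $Y_0=P$ and $J_0=K^2$, with $J_{i+1}=J_i^{2C}$. Each $J_i$ is $K^{O(1)}$, so for small $c$ we have $10J_i\le q^{1/4}/2$. Then
$$|Y_{i+1}|\le J_{i+1}q^\sigma+\tfrac12q^{-1/4}|Y_i|.$$
It follows that $|Y_{4d}|\le3J_{4d}\,q^\sigma$, while $|Y_{4d}\cap A|\ge q^\sigma/J_{4d}$. The total cost is $O(q\log q\log K)$. ∎

*Proof of Theorem 4.* Lemmas 5 and 7 give $\mathcal C(\frac32,\sigma)$. Lemma 6 gives $\mathcal C(\sigma,\frac32)$, and Lemma 7 then gives $\mathcal C(\sigma,\tau)$. ∎

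## 4. Counting partial ovoids

Fix $r\ge2$ and let $q$ be a square prime power. Equip $\mathbb F_q^{2r+1}$ with the Hermitian form $\langle x,y\rangle=\sum_ix_iy_i^{\sqrt q}$. Let $X\subseteq\mathrm{PG}(2r,q)$ be the set of points $x$ with $\langle x,x\rangle=0$. We use the following standard facts [6].

* The map $x\mapsto x^\perp$ is a bijection from points to hyperplanes, and $x\in y^\perp$ if and only if $y\in x^\perp$.
* $|X|=\theta_r$, where $\theta_j=(q^j-1)(q^{j+1/2}+1)/(q-1)$.
* A totally isotropic subspace $S$ has vector dimension $i\le r$. The quotient $S^\perp/S$ is a nondegenerate Hermitian space of dimension $2(r-i)+1$. Consequently exactly $q^i\theta_{r-i}$ points of $X$ lie in $S^\perp$ but not in $S$.

Put $M=q^{r+1/2}$, so that $|X|\ge q^{r-1}M$. A **partial ovoid** is a subset of $X$ in which no two distinct points are orthogonal. Mattheus and Van de Voorde [10] used containers to count partial ovoids of size at least $Cq\log^4q$. The next theorem reaches size $Cq\log q$.

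**Theorem 8.** There is $C_0=C_0(r)\ge1$ such that, for all large square prime powers $q$ and all $k\ge C_0q\log q$, the number of partial ovoids of size $k$ is at most $4M(8M)^k/k!$.

*Proof.* Let $\varepsilon\le1/32$ be a constant for which $\mathcal C(r+\frac12,r+\frac12)$ holds. Call a nonempty set $W\subseteq X$ **thin** if $|W\cap y^\perp|\le\varepsilon|W|/q$ for every $y\in W$. By (2), a thin set satisfies $|W|\le16M^2/|W|$, so $|W|\le4M$.

Put $w_0=\lceil Mq^{-1/4}\rceil$. For a partial ovoid $I$, let $w(I)$ be the maximum of $w_0$ and the sizes of all thin sets containing $I$. Fix an integer $w\in[w_0,4M]$ and put $K=8M/w\ge2$. We show that every $I$ with $w(I)=w$ lies in a set of size at most $w$ that can be specified at cost $O(q\log q\log K)$.

*First we specify a set $Y$ with $I\subseteq Y\subseteq X$ and $|Y|\le K^{O(1)}M$.* If $w=w_0$, then $K\ge q^{1/4}$ and we take $Y=X$.

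Otherwise, let $W\supseteq I$ be thin of size $w$. The pair $(W,\{y^\perp:y\in W\})$ is $\varepsilon$-sparse. Theorem 4 gives a set $U_1$ of size at most $K^{O(1)}M$ such that $A_1=W\cap U_1$ has size at least $K^{-O(1)}M$. By symmetry,
$$\sum_{y\in W}|A_1\cap y^\perp|=\sum_{x\in A_1}|W\cap x^\perp|\le\varepsilon|A_1||W|/q.$$
So $y^\perp$ is light for $A_1$ for at least half of the points $y\in W$. Apply Lemma 3 to $U_1$, and identify each hyperplane $y^\perp$ with $y$. This gives a point set $U_2$ of size at most $K^{O(1)}M$ such that $A_2=W\cap U_2$ has size at least $w/2$.

Now *every* $y\in W$ satisfies $|A_2\cap y^\perp|\le\varepsilon w/q\le|A_2|/(16q)$. Applying Lemma 3 to $U_2$ gives $U_3\supseteq W$ of size at most $K^{O(1)}M$. Take $Y=U_3\cap X$. Each of the three choices costs $O(q\log q\log K)$.

*Next we shrink $Y$ by the Kleitman–Winston procedure* [7], keeping $I\subseteq Y$ throughout. While $|Y|>w$, the set $Y$ is not thin, by the definition of $w(I)$. Let $y$ be the first point of $Y$, in a fixed order, with $|Y\cap y^\perp|>\varepsilon|Y|/q$.

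* If $y\notin I$, delete $y$ from $Y$.
* If $y\in I$, record $y$ and delete $(Y\cap y^\perp)\setminus\{y\}$ from $Y$.

Since $\varepsilon w_0/q\ge2$, a recording step deletes at least an $\varepsilon/(2q)$ fraction of $Y$. Initially $|Y|/w\le K^{O(1)}$, so $O(q\log K)$ points are recorded. Given $w$ and the initial $Y$, the set of recorded points determines the whole run. So the final set, which contains $I$ and has size at most $w$, has total cost $O(q\log q\log K)$.

For a suitable $C_0$, the partial ovoids with $w(I)=w$ are therefore covered by at most $K^{C_0q\log q}\le K^k$ sets of size at most $w$. The number of those of size $k$ is at most $K^kw^k/k!=(8M)^k/k!$. Summing over the at most $4M$ values of $w$ completes the proof. ∎

## 5. The construction: Theorem 2(b) and (c)

Put $r=s-1$. Given a large $\ell$, let $q$ be the largest power of $4$ for which $k=\lceil C_0q\log q\rceil\le\ell$. Put $N=\lfloor kq^{r-1}/50\rfloor$. Then
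$$q=\Theta(\ell/\log\ell),\qquad N=\Theta(q^r\log q)=\Theta(R(\ell)).$$
Choose $x_1,\dots,x_N\in X$ independently and uniformly. Let $G_0$ be the graph on $\{1,\dots,N\}$ in which distinct $i,j$ are adjacent when $x_i\perp x_j$.

**Independent sets.** Indices carrying the same point are adjacent, so an independent $k$-set carries a partial ovoid of size $k$. By Theorem 8,
$$\Pr(\alpha(G_0)\ge k)\le\binom Nk\,4M\Big(\frac{8M}{|X|}\Big)^k\le4M\Big(\frac{8e}{50}\Big)^k=o(1).$$

**Cliques.** Expose $j\le s$ uniform points of $X$ one at a time. Suppose that the points exposed so far are pairwise orthogonal and span a subspace $S$ of vector dimension $i\le r$. The next point lies

* in $S$ with probability $\pi_{i-1}/\theta_r=O(q^{-r-1/2})$;
* in $S^\perp\setminus S$ with probability $q^i\theta_{r-i}/\theta_r=O(q^{-i})$.

So the probability that all $j$ points are pairwise orthogonal and span dimension $i$ is
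$$O\big(q^{-\binom i2-(r+1/2)(j-i)}\big)=O\big(q^{-\binom j2-(j-i)/2}\big).$$
Here we used $\binom j2-\binom i2\le r(j-i)$, which holds because $j\le r+1$. When $j=s$, necessarily $i<j$.

Write $\kappa_j(G)$ for the number of ordered $j$-cliques of $G$. By Markov's inequality, we can fix $G_0$ with $\alpha(G_0)<\ell$ and
$$\kappa_j(G_0)=O\big(N^jq^{-\binom j2}\big)\quad(1\le j<s),\qquad \kappa_s(G_0)=O\big(N^sq^{-m-1/2}\big).$$

**The case $n\le N$.** In a uniformly random induced $n$-vertex subgraph of $G_0$, the expected number of copies of $K_s$ is at most $(n/N)^s\kappa_s(G_0)=O(n^sq^{-m-1/2})$. This proves (c), and also (b) for $n\le N$.

**The case $n>N$.** We take a blow-up, as in [2, 14]. Replace the vertices of $G_0$ by cliques of size at most $2n/N$, with $n$ vertices in total. Replace the edges by complete bipartite graphs. The independence number remains less than $\ell$.

An ordered $s$-clique projects to an $s$-tuple whose distinct entries form a clique of $G_0$. So the number of $s$-cliques is $O\big((n/N)^s\sum_{j\le s}\kappa_j(G_0)\big)$. Since $N\ge q^r$, the quantity $N^jq^{-\binom j2}$ is increasing for $j\le r$. Also $m=\binom r2+r$. The number of $s$-cliques is therefore
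$$O\Big(n^sq^{-m}\Big(\frac{q^r}N+q^{-1/2}\Big)\Big)=O\Big(\frac{n^sq^{-m}}{\log q}\Big)=O\big(n^s\delta(\ell)\big).$$
This proves (b). ∎

## 6. The lower bound: Theorem 2(a)

We refine Post's dichotomy between many edges and many triangles [14]. Put $\Lambda=\log\ell$ and $p=\Lambda/\ell$. We use the following theorem of Li, Rousseau and Zang [8].

> Let $b\ge0$ be an integer and let $D>b+1$. Suppose that an $N$-vertex graph has average degree at most $D$, and that every neighbourhood induces a graph of maximum degree at most $b$. Then its independence number is at least $\frac ND\big(\log\frac D{b+1}-1\big)$.

**Lemma 9.** Fix $0<\gamma<y<1$. Let $\ell$ be large and put $h=\ell^{1+y}$. Let $G$ have $n\ge h$ vertices and $\alpha(G)<\ell$. Call an edge *heavy* if it lies in at least $n/h$ triangles. Then $G$ has average degree at least $\gamma pn$, or $G$ has at least $n^2/(h\Lambda)$ heavy edges.

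*Proof.* Suppose that neither holds. Fix $\beta>0$ with $(1+\beta)\gamma<y$, and put $b=\lceil\Lambda\rceil$. Keep each vertex independently with probability $h/n$.

With probability at least $\beta/(1+\beta)$, at most $(1+\beta)\gamma ph^2/2$ edges are kept. Each of the following holds with probability $1-o(1)$.

* The number of kept vertices is $(1+o(1))h$.
* At most $h/\sqrt\Lambda$ heavy edges are kept, since the expected number is at most $h/\Lambda$.
* No kept non-heavy edge lies in $b$ or more kept triangles, since the expected number of such edges is at most $h^2/b!=o(1)$.

Take an outcome with all four properties, and delete one endpoint of each kept heavy edge. The remaining graph has $(1+o(1))h$ vertices and average degree at most $D=(1+\beta+o(1))\gamma ph$. Each of its edges lies in at most $b$ triangles.

Since $ph=\ell^y\Lambda$, we have $\log(D/(b+1))-1=(y+o(1))\Lambda$. The quoted theorem gives
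$$\alpha(G)\ge(1-o(1))\frac{y\,\ell}{(1+\beta)\gamma}>\ell,$$
a contradiction. ∎

*Proof of Theorem 2(a).* Write $R_s=\ell p^{2-s}$ and $\delta_s=p^{\binom s2}/\Lambda$ for $R(\ell)$ and $\delta(\ell)$. We prove by induction on $s\ge2$ that, for every $\varepsilon>0$, every graph $G$ with $\alpha(G)<\ell$ and $n\ge(s-1+\varepsilon)R_s$ vertices has $\kappa_s(G)=\Omega(n^s\delta_s)$.

For $s=2$, Turán's theorem gives $\kappa_2(G)\ge n(n/\ell-1)=\Omega(n^2/\ell)$, as required.

Let $s\ge3$. Choose $0<\gamma<y<(s-2)/(s-1)$ and $\xi>0$ such that
$$(1-\xi)\gamma(s-1+\varepsilon)\ge s-2+\xi.$$
Since $n\ge \ell^2/\Lambda\ge \ell^{1+y}=h$, Lemma 9 applies.

Suppose first that the average degree is at least $\gamma pn$. Put $d_0=(1-\xi)\gamma pn\ge(s-2+\xi)R_{s-1}$. The vertices of degree at least $d_0$ have total degree at least $\xi\gamma pn^2$. Applying the induction hypothesis to their neighbourhoods gives
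$$\kappa_s(G)=\Omega\Big(\delta_{s-1}\sum_{v:\ \deg v\ge d_0}(\deg v)^{s-1}\Big)=\Omega\big(\delta_{s-1}\,d_0^{s-2}\,pn^2\big)=\Omega(n^s\delta_s).$$

Otherwise there are at least $n^2/(h\Lambda)$ heavy edges. The common neighbourhood of each contains $\Omega\big((n/h)^{s-2}\ell^{-\binom{s-2}2}\big)$ ordered $(s-2)$-cliques. For $s=3$ this is the definition of a heavy edge. For $s\ge4$ it follows from the induction hypothesis, because $n/h\ge\ell^{s-2-y-o(1)}\ge sR_{s-2}$. Hence
$$\kappa_s(G)=\Omega\Big(n^s\,\ell^{-(1+y)(s-1)-\binom{s-2}2}/\Lambda\Big).$$
Finally, $(1+y)(s-1)<2s-3=\binom s2-\binom{s-2}2$. So this bound exceeds $n^s\delta_s$ for large $\ell$. ∎

## 7. Proof of Theorem 1

Recall that $\alpha_s(n,t)<\ell$ if and only if $f(n,s,\ell)\le t$.

**Below the transition.** Put $\Phi_0=\Phi(n,0)$. For fixed $\gamma>0$ and $\ell=\lfloor\gamma\Phi_0\rfloor$, we have $\log\ell\sim(\log n)/(s-1)$. Therefore
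$$R(\ell)=\big(\gamma^{s-1}(s-1)^{s-2}+o(1)\big)n,\qquad n^s\delta(\ell)=\Theta(t^*).\tag{8}$$

If $\gamma<1/(s-1)$, then Theorem 2(a) applies with some $\varepsilon>0$ and gives $f(n,s,\ell)=\Omega(t^*)$. This proves the assertion for $t=o(t^*)$.

If $\gamma$ is large, then Theorem 2(c) applies and gives
$$f(n,s,\ell)\le n^{s/2-1/(2s-2)+o(1)}\le n^{s/2-1/(2s)}.$$
This proves the upper bound for $n^{s/2-1/(2s)}\le t\le t^*$.

**The remaining bounds.** Put $x=n^s/\max\{t,t^*\}\ge s!$ and $\psi(x)=x^{1/m}(\log x)^{1-1/m}$. Then $\Phi(n,t)=\Theta(\psi(x))$ and $\psi(x)=O(\Phi_0)$. For fixed $\gamma>0$ and $\ell=\lfloor\gamma\psi(x)\rfloor$,
$$x\,\delta(\ell)\to\gamma^{-m}m^{1-m}\qquad\text{as }x\to\infty.\tag{9}$$

For the lower bound, take $\gamma$ small. Then $\ell\le\Phi_0/s$. Since $R$ is increasing on $[3,\infty)$, (8) gives $n\ge sR(\ell)$ once $x$ is large. Theorem 2(a) with $\varepsilon=1$, together with (9), gives $f(n,s,\ell)>n^s/x\ge t$ whenever $x$ exceeds a constant. For bounded $x$, the trivial bound $\alpha_s(n,t)\ge1$ suffices. Thus $\alpha_s(n,t)=\Omega(\Phi(n,t))$ for all $t$.

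For the upper bound when $t>t^*$, take $\gamma$ large. Theorem 2(b) and (9) give $f(n,s,\ell)\le n^s/x=t$ whenever $x$ is at least a constant $x_0$. If $x<x_0$, then monotonicity gives $\alpha_s(n,t)\le\alpha_s(n,n^s/x_0)=O(1)$. Thus $\alpha_s(n,t)=O(\Phi(n,t))$. ∎
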